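# On the Queue Number of Posets with Small Dimension or Few Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-queue layout of a poset is a linear extension together with a partition of the cover edges into $k$ sets without nested edges. The least such $k$ is the queue number.

For two-dimensional posets of width $w$, it was open whether the queue number grows linearly or quadratically. We show that its maximum is $w^2/4+O(w)$. For general posets of width $w$, we raise the lower bound from $w^2/8$ to $w^2/2-O(w)$. We also answer a question of Felsner, Ueckerdt, and Wille in the negative: the $O(\sqrt m)$ bound for graphs with $m$ edges does not extend to posets. Some posets need $\Omega((m/\log m)^{2/3})$ queues, while $O(m^{3/4})$ queues always suffice.

## 1 Introduction

Let $P$ be a finite poset. An *edge* of $P$ is a pair $(a,b)$ with $a<b$ and no element strictly in between; $a$ is its *tail* and $b$ its *head*. Given a linear extension $\sigma$, edges $(a,b)$ and $(a',b')$ *nest* if $a<_\sigma a'<_\sigma b'<_\sigma b$. A *$k$-queue layout* consists of a linear extension and a partition of the edges into $k$ sets, none containing two nested edges. The *queue number* of $P$ is the least $k$ for which such a layout exists. The *width* of $P$ is the size of a largest antichain. Its *dimension* is the least number of linear orders whose intersection is $P$, and we call $P$ *two-dimensional* if two orders suffice.

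Heath and Pemmaraju [5] proved that a poset of width $w$ has queue number at most $w^2$, and conjectured that $w$ queues are enough. Alam et al. [1] refuted the conjecture and lowered the upper bound to $(w-1)^2+1$. Felsner, Ueckerdt, and Wille [3] then constructed posets that need $w^2/8$ queues.

These examples are not two-dimensional, a case singled out in [7] and again in [3]. For this case, Pupyrev [9] proved a lower bound of $2(w-1)$ and an upper bound of $w(w+1)/2$, which leaves the order of growth undetermined.

**Open Problem 1.** *How large can the queue number of a two-dimensional poset of width $w$ be?*

A second question concerns size rather than width. A random vertex order of an undirected graph with $m$ edges yields a layout with $O(\sqrt m)$ queues [2,4]. Felsner et al. [3] asked whether a random linear extension gives a similar result for posets. This would require a positive answer to the following question.

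**Open Problem 2.** *Does every poset with $m$ edges have queue number $O(\sqrt m)$?*

**Our Contributions.** We solve Open Problem 1 up to a linear error term.

**Theorem 1.** *Let $w\ge 2$.*

**a.** *Every two-dimensional poset of width at most $w$ has queue number at most $\lfloor w^2/4\rfloor+w$.*

**b.** *Some two-dimensional poset of width at most $w$ has queue number at least $\lfloor w^2/4\rfloor+1$.*

We state our invariants in the style of the work of Nöllenburg and Pupyrev [8] on stack layouts of planar DAGs. Instead of assigning edges to pages, they bound the largest set of pairwise crossing edges. Their inductions carry additional invariants for the edges that run between designated parts of the order. Our invariants concern pairwise nested edges, and we also use invariants for lower bounds. There the additional invariants measure how many nested edges a part will contribute once further chains are attached to it.

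Theorem 1b already doubles the best lower bound for unrestricted posets. In higher dimensions the same construction doubles it again.

**Theorem 2.** *Let $w,d\ge2$.*

**a.** *Some poset of width at most $w$ has queue number at least $\binom{w-1}{2}+2$.*

**b.** *Some poset of width at most $w$ and dimension at most $d$ has queue number at least $\binom{w-1}{2}-\frac{(w-1)^2}{2d}+1$.*

Finally, the answer to Open Problem 2 is negative, although a sublinear bound holds.

**Theorem 3.**

**a.** *Every poset with $m$ edges has queue number $O(m^{3/4})$.*

**b.** *There are posets with at most $m$ edges and queue number $\Omega((m/\log m)^{2/3})$.*

The upper bounds are proved in Sections 3 and 4, and the lower bounds in Section 5.

**Other Related Work.** Queue layouts were introduced by Heath and Rosenberg [6]. Knauer, Micek, and Ueckerdt [7] showed that posets of width two need at most two queues, and planar posets of width $w$ at most $3w-2$. They also forced one additional queue by placing a new element beside two copies of a poset.

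The work closest to ours is [3], from which we borrow two devices. The first is to attach a chain to a poset along a prescribed linear extension. The second is to lengthen sequences that are reversed in such an extension by adding incomparable elements. In [3], separate recursions produce the nested edges and the reversed sequences. In our construction each new chain serves both purposes, and one invariant accounts for both.

## 2 Preliminaries

We write $<$ for the order of the poset and $[k]=\{1,\dots,k\}$. Logarithms are binary. Edges $(a_1,b_1),\dots,(a_k,b_k)$ form a *$k$-rainbow* in $\sigma$ if
$$a_1<_\sigma\dots<_\sigma a_k<_\sigma b_k<_\sigma\dots<_\sigma b_1 .$$
Let $\mathrm{rb}(\sigma)$ be the size of a largest rainbow. The minimum number of queues under $\sigma$ equals $\mathrm{rb}(\sigma)$ [6], so it suffices to bound this quantity.

When $\sigma$ is fixed, $\mathrm{rb}(A\to B)$ denotes the size of a largest rainbow with tails in $A$ and heads in $B$. The notation $[A,B,\dots]$ stands for a concatenation of orders. The next fact underlies the $w^2$ bound of [5].

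**Observation 1.** *No two distinct edges $(a,b)$, $(a',b')$ satisfy $a\le a'$ and $b'\le b$. In particular, $\mathrm{rb}(C\to C')\le1$ for any chains $C,C'$.*

Indeed, $a'$ or $b'$ would otherwise lie strictly between $a$ and $b$.

## 3 Two-Dimensional Posets

Let $P$ be the intersection of linear orders $<_x$ and $<_y$, and let its width be at most $w$. Say that $u$ is *left of* $v$ if $u<_xv$ and $v<_yu$. This relation is a partial order whose chains are the antichains of $P$. Let $C_i$ consist of the elements $v$ for which a longest such chain ending in $v$ has $i$ elements. Then $C_1,\dots,C_w$ partition $P$ into chains, some possibly empty.

If $u\in C_i$ is left of $v\in C_j$, then $i<j$. Hence, for $u\in C_i$ and $v\in C_j$:

**(A)** if $i\le j$ and $u<_yv$, then $u<v$;

**(B)** if $i\ge j$ and $u<_xv$, then $u<v$.

Put $p=\lceil w/2\rceil$, $U=C_1\cup\dots\cup C_p$, and $V=C_p\cup\dots\cup C_w$.

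**Lemma 1.** *There is a linear extension $\sigma$ of $P$ that agrees with $<_y$ on $U$ and with $<_x$ on $V$.*

*Proof.* We output the elements one at a time. If $U$ or $V$ is exhausted, we finish in the order prescribed for the other set. Otherwise, let $u$ be the $<_y$-first remaining element of $U$, and let $v$ be the $<_x$-first remaining element of $V$.

Suppose that some remaining $z$ satisfies $z<u$. Then $z\in V$, so $v<_xu$, and (B) gives $v<u$. Symmetrically, if $v$ is not minimal among the remaining elements, then $u<v$. Thus one of the two, say $u$, is minimal, and we output it.

This respects both prescribed orders. Indeed, if $u\in V$ and $u\neq v$, then $v<_xu$, and (B) contradicts the minimality of $u$. ∎

*Proof of Theorem 1a.* We claim that the order $\sigma$ of Lemma 1 satisfies the following.

**I.1** $\mathrm{rb}(C_1\cup\dots\cup C_j\to C_j)\le1$ for $j<p$.

**I.2** $\mathrm{rb}(V\to C_j)\le1$ for $j<p$.

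**I.3** $\mathrm{rb}(P\to C_p)\le 1$.

Suppose that edges of one of these sets satisfy $a<_\sigma a'<_\sigma b'<_\sigma b$. The heads lie in a chain, so $b'<b$. It suffices to show $a<b'$, since then $(a,b)$ is not an edge.

- **I.1.** Both $a$ and $b'$ lie in $U$. Hence $a<_yb'$, and (A) applies.
- **I.2.** Both tails lie in $V$. Hence $a<_xa'<_xb'$, and (B) applies.
- **I.3.** Here $b'\in U\cap V$. If $a\in U$, then $a<_yb'$ and (A) applies. Otherwise $a<_xb'$ and (B) applies.

For $j<p$, the remaining edges into $C_j$ start in the $p-j-1$ chains $C_{j+1},\dots,C_{p-1}$. Observation 1 therefore gives $\mathrm{rb}(P\to C_j)\le p-j+1$. By symmetry, $\mathrm{rb}(P\to C_j)\le j-p+1$ for $j>p$. Summing over all $j$ yields
$$\mathrm{rb}(\sigma)\le w+\binom p2+\binom{w-p+1}2=w+\left\lfloor\frac{w^2}{4}\right\rfloor. \qquad ∎$$

Choosing $p=w$ in this argument recovers the bound $w(w+1)/2$ of [9].

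## 4 Posets with Few Edges

We adapt the counting argument for random orders from [2]. Every element receives a random position within an interval, and elements of short chains receive long intervals.

*Proof of Theorem 3a.* After deleting isolated elements, $P$ has $n\le2m$ elements. Partition it into chains $C_1,C_2,\dots$ by repeatedly removing a longest chain. Let $K$ be a power of two with $\sqrt m\le K<2\sqrt m$. For $k=1,2,4,\dots,K/2$, let $V_k$ be the union of the $C_i$ with $k\le i<2k$. Let $V_K$ contain the remaining elements. Every chain meets $V_k$ in at most $|C_k|\le n/k$ elements.

*The order.* Put $h_k=n\sqrt K/k^{3/2}$, and give each element of $V_k$ the weight $2/h_k$. A chain has weight at most $2\sum_k\sqrt{k/K}<7$. Let $t(v)$ be the maximum weight of a chain ending in $v$.

For $v\in V_k$, the interval $(t(v)-2/h_k,\,t(v))$ contains a *cell* $((c-1)/h_k,\,c/h_k)$, where $c\in[H_k]$ and $H_k=\lfloor7h_k\rfloor$. Choose such a cell $I_v$. If $u<v$, then $I_u$ lies entirely before $I_v$. Pick independent uniform points in the cells. Their order is a linear extension $\sigma$.

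*The rainbows.* Let $E_k$ be the set of edges with tail in $V_k$ and head in some $V_{k'}$ with $k'\le k$. The other edges are treated in the same way, with tails and heads exchanged.

For $k<K$, the edges of $E_k$ involve at most $2k^2$ ordered pairs of chains. By Observation 1, the sets $E_k$ with $k\le m^{3/8}$ thus contribute $O(m^{3/4})$ edges in total to any rainbow.

Now let $k>m^{3/8}$ and $H=H_k$. For a rainbow in $E_k$, there are reals $\theta_0\ge\dots\ge\theta_H$ such that its edges with tail in cell $c$ have their head points in $[\theta_c,\theta_{c-1}]$. Given such a sequence, call $(a,b)\in E_k$ *eligible* if $I_b$ meets $[\theta_c,\theta_{c-1}]$, where $c$ is the number of the cell $I_a$. The eligible set depends only on the positions of the $\theta_c$ relative to at most $2n$ cell endpoints. So at most $(4n+1)^{H+1}$ eligible sets occur.

Each eligible set has at most $2k^2$ edges. For $k=K$, this follows from $m\le K^2$. For $k<K$, suppose that two eligible edges join the same ordered pair of chains. By Observation 1, we may write them as $(a,b)$ and $(a',b')$ with $a<a'$ and $b<b'$. Their tail cells satisfy $c<c'$. Then $I_b$ has a point at least $\theta_c$, while $I_{b'}$ has a point at most $\theta_{c'-1}\le\theta_c$. This contradicts $b<b'$.

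Fix $q$ disjoint edges of $E_k$, of which $q_c$ have their tail in cell $c$. Conditioned on the points of their heads, they form a rainbow with probability at most $\prod_c1/q_c!\le H^q/q!$. Hence $E_k$ contains a $q$-rainbow with probability at most
$$(4n+1)^{H+1}\binom{2k^2}{q}\frac{H^q}{q!}\le(4n+1)^{H+1}\left(\frac{2e^2k^2H}{q^2}\right)^q.$$
This is at most $1/(4n+1)$ once
$$q\ge4k\sqrt{2H}+(H+2)\log(4n+1).$$
The right-hand side is $O\big(m^{3/4}(k/K)^{1/4}+m^{11/16}\log m\big)$.

We consider at most $2(\log K+1)<4n+1$ edge sets, so some outcome meets all these bounds at once. Summing over $k$ gives $\mathrm{rb}(\sigma)=O(m^{3/4})$. ∎

## 5 Lower Bounds

### 5.1 Posets of Bounded Width

Fix $d\ge2$. In this subsection, every poset comes with linear orders $L_1,\dots,L_d$ whose intersection it is. For a linear extension $\sigma$, let $\mathrm{inv}_k(\sigma)$ be the length of a longest sequence that increases in $\sigma$ and decreases in $L_k$. Such a sequence is an antichain, so $\mathrm{inv}_k(\sigma)$ is at least one and at most the width.

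The *series composition* of several posets concatenates them, in the same succession, in each of the $d$ orders. It preserves their edges, and its width is the maximum of their widths.

Let $P$ have width at most $s$, and let $i,j\in[d]$ be distinct. We define a poset $\mathrm{Lift}_{ij}(P)$. To describe it, renumber the orders so that $i=1$ and $j=d$.

Let $R$ be the series composition of $d(s+1)$ copies of $P$. Add a chain
$$X=[X^-,b_1,\dots,b_{d-1},X^+],$$
where $X^-=\{r^-:r\in R\}$ is ordered like $L_1$ and $X^+=\{r^+:r\in R\}$ is ordered like $L_d$. Extend the orders of $R$ as follows.

- In $L_1$, insert each $r^-$ immediately before $r$, and append $[b_1,\dots,b_{d-1},X^+]$.
- In $L_d$, insert each $r^+$ immediately after $r$, and prepend $[X^-,b_1,\dots,b_{d-1}]$.
- For $1<k<d$, use $[X^-,b_1,\dots,b_{k-1},R,b_k,\dots,b_{d-1},X^+]$, with $R$ ordered by $L_k$.

The resulting poset has width at most $s+1$. We have $r^-<r<r^+$, and both pairs are edges because they are consecutive in $L_1$ and $L_d$, respectively. Within $X$, only elements of $X^-$ lie below an element of $R$, and only elements of $X^+$ lie above one. Hence all edges of $R$ remain edges.

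**Lemma 2.** *For every linear extension $\sigma$ of $\mathrm{Lift}_{ij}(P)$, there are a linear extension $\tau$ of $P$ and an index $p\in[d]$ with the following properties.*

1. *$\mathrm{inv}_k(\sigma)\ge\mathrm{inv}_k(\tau)+1$ for all $k\ne p$, and $\mathrm{inv}_p(\sigma)\ge\mathrm{inv}_p(\tau)$.*
2. *$\mathrm{rb}(\sigma)\ge\mathrm{rb}(\tau)+\mathrm{inv}_a(\tau)$, where $a=j$ if $p\ne j$, and $a=i$ if $p=j$.*

*Proof.* Assume again that $i=1$ and $j=d$. The elements $b_1,\dots,b_{d-1}$ cut $\sigma$ into $d$ gaps. The copies of $P$ are in series, so each $b_k$ splits at most one copy. At least $ds+1$ copies are therefore unsplit, and $s+1$ of them lie in one gap, say the $p$-th. We take $\tau$ to be the restriction of $\sigma$ to one of these copies, $Q'$, chosen below.

Property 1 holds for any such choice. If $k<p$, then $b_k$ precedes $Q'$ in $\sigma$ and follows it in $L_k$. If $k>p$, then $b_p$ follows $Q'$ in $\sigma$ and precedes it in $L_k$. In both cases, one element can be added to a sequence witnessing $\mathrm{inv}_k(\tau)$.

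For property 2, we distinguish two cases.

*Case 1: $p<d$.* All $s+1$ copies precede $X^+$. Two of them, $Q$ before $Q'$, have the same value $\ell$ of $\mathrm{inv}_d$. Let $r_1,\dots,r_\ell\in Q$ increase in $\sigma$ and decrease in $L_d$. Then $\sigma$ contains
$$[r_1,\dots,r_\ell,\ Q',\ r_\ell^+,\dots,r_1^+].$$
The edges $(r_h,r_h^+)$ form an $\ell$-rainbow that encloses every edge of $Q'$.

*Case 2: $p=d$.* All $s+1$ copies follow $X^-$. Two of them, $Q'$ before $Q$, have the same value $\ell$ of $\mathrm{inv}_1$. For a witnessing sequence in $Q$, the order $\sigma$ contains
$$[r_\ell^-,\dots,r_1^-,\ Q',\ r_1,\dots,r_\ell].$$
The edges $(r_h^-,r_h)$ form the required rainbow. ∎

*Proof of Theorems 1b and 2.* Let $P_1$ be a two-element chain. Let $P_{s+1}$ be the series composition of the posets $\mathrm{Lift}_{ij}(P_s)$ over all ordered pairs $i\ne j$. Then $P_w$ has width at most $w$ and dimension at most $d$.

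Fix a linear extension $\sigma$ of $P_w$. For $t=0,\dots,w-1$, we find a linear extension $\sigma_t$ of $P_{w-t}$, nonnegative integer *counters* $c_1,\dots,c_d$ with sum $t$, and a *loss* $\lambda$. They satisfy two invariants.

**I.1** $\ \mathrm{rb}(\sigma)\ge\mathrm{rb}(\sigma_t)+\sum_kc_k\,\mathrm{inv}_k(\sigma_t)+\binom t2-\lambda$.

**I.2** The $d-1$ largest counters differ from each other by at most one.

Initially $\sigma_0=\sigma$, and the counters and the loss are zero.

For the inductive step, let $c_j$ be a smallest counter and $c_i$ a smallest among the others. Restrict $\sigma_t$ to the part $\mathrm{Lift}_{ij}(P_{w-t-1})$; this increases neither $\mathrm{rb}$ nor any $\mathrm{inv}_k$. Lemma 2 provides $\tau$, $p$, and $a$ with
$$\mathrm{rb}(\sigma_t)+\sum_kc_k\,\mathrm{inv}_k(\sigma_t)\ \ge\ \mathrm{rb}(\tau)+\mathrm{inv}_a(\tau)+\sum_kc_k\,\mathrm{inv}_k(\tau)+t-c_p .$$
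Set $\sigma_{t+1}=\tau$, add $c_p$ to $\lambda$, and increment $c_a$. This maintains I.1. It also maintains I.2, since $c_a$ is one of the two smallest counters.

At $t=w-1$, we have $\mathrm{rb}(\sigma_t)=1$ and $\mathrm{inv}_k(\sigma_t)=1$ for all $k$. Thus I.1 becomes
$$\mathrm{rb}(\sigma)\ge1+\binom w2-\lambda. \tag{1}$$
It remains to bound the loss.

*Case 1: $d=2$.* Since $a\ne p$, every step increments one counter and adds the other to $\lambda$. Hence $\lambda=c_1c_2\le\lfloor(w-1)^2/4\rfloor$. By (1), $\mathrm{rb}(\sigma)\ge\lfloor w^2/4\rfloor+1$, which proves Theorem 1b.

*Case 2: $d=w$.* Before each step at least two counters are zero, so no counter ever exceeds one. The first step loses nothing, and hence $\lambda\le w-2$. Now (1) gives Theorem 2a.

*Case 3: $d$ arbitrary.* Let $\mu$ be the smallest counter and $u=(t-\mu)/(d-1)$ the average of the others. Define
$$\Psi=tu-du^2/2.$$
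Initially $\Psi=0$, and always $\Psi\le t^2/(2d)$. We claim that every step increases $\Psi$ by at least $c_p-1$.

If $u$ is unchanged, then $\Psi$ increases by $u$, and I.2 gives $c_p\le u+1$.

Otherwise $u$ increases by $\delta=1/(d-1)$. This happens only if $p=j$ or $c_i=c_j$. In both situations $c_p\le\mu+1$, using I.2 in the second. Since $t-du=\mu-u$ and $d\delta/2\le1$, the increase of $\Psi$ is
$$u+\delta\,(\mu-u+1-d\delta/2)\ \ge\ u+\delta(\mu-u)\ \ge\ \mu .$$

The claim yields $\lambda\le(w-1)^2/(2d)+w-1$, and (1) gives Theorem 2b. ∎

### 5.2 Posets with Few Edges

The posets of Section 5.1 are at least exponentially large. For Theorem 3b, we need a small poset that forces many antichains into a prescribed order. We then attach chains to many copies of it.

**The grid poset.** The grid $[k]^2$ has $2k$ *lines*, namely its rows and columns, which we number $1,\dots,2k$. Traverse each line in increasing order. At its $x$-th point, create three elements $e_x,f_x,g_x$ belonging to that line. Whenever the indices exist, impose
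$$f_x<f_{x+1},\qquad g_x<g_{x+1},\qquad f_x<e_x<g_{x+1}.$$
At every grid point, also put the $g$-element of each of its two lines below the $f$-element of the other.

Each relation either advances along a line or follows the pattern $g,f,e$ at a single point. So there is no cycle, and the relations generate a poset $\Gamma$ with $O(k^2)$ elements and edges.

Given a linear extension, call a line *good* if at least $k/4$ of its $e$-elements appear in increasing order of their indices.

**Lemma 3.** *The $e$-elements of each line form an antichain. In every linear extension $\sigma$ of $\Gamma$, at least $2k/3$ lines are good.*

*Proof.* Consider a path of generating relations that starts at an $e$-element of a row. While it stays in this row, it meets only $g$-elements. It can leave the row only for an $f$-element of a column, and it must then advance along that column before entering any row. Coordinates never decrease, so the path cannot return to the original row. Columns are symmetric.

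Call the $x$-th point of a line *tight* for that line if $g_x<_\sigma f_x$. If $x<x'$ and point $x'$ is tight, then
$$e_x<g_{x'}<_\sigma f_{x'}<e_{x'}.$$
Thus a line with at least $k/4$ tight points is good.

At any grid point, the earlier of the two $g$-elements precedes both $f$-elements. So every point is tight for one of its lines. If $\gamma$ lines have at least $k/4$ tight points, then $\gamma k+(2k-\gamma)k/4\ge k^2$. Hence $\gamma\ge2k/3$. ∎

**Shifts.** Set
$$B=100k,\qquad W=2^{21}B,\qquad \ell=10W,\qquad T=\lceil\log(8k\ell^2)\rceil .$$
The next lemma is a variant of the usual probabilistic construction of lossless expanders.

**Lemma 4.** *There are integers $s_{j,\alpha}\in[W]$, for $j\in[2k]$ and $\alpha\in[T]$, with the following property. For all intervals $Z_1,\dots,Z_{2k}\subseteq[\ell]$, possibly empty, of total size at most $B$,*
$$\sum_{\alpha\in[T]}\Big|\bigcup_j(Z_j+s_{j,\alpha})\Big|\ \ge\ 0.9\,T\sum_j|Z_j| .$$

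*Proof.* Choose the shifts independently and uniformly. A *list* is a sequence $(j_1,A_1),\dots,(j_r,A_r)$ with distinct indices $j_h$ and nonempty intervals $A_h\subseteq[\ell]$. The intervals must have non-increasing lengths and total size at most $B$. Call $(h,\alpha)$ a *collision* if $A_h+s_{j_h,\alpha}$ meets $A_{h'}+s_{j_{h'},\alpha}$ for some $h'<h$.

Given the shifts of the earlier entries, at most $\sum_{h'<h}2|A_{h'}|\le2B$ values of $s_{j_h,\alpha}$ cause a collision. Its conditional probability is therefore at most $2^{-20}$. So a fixed list of length $r$ has more than $rT/10$ collisions with probability at most $2^{rT}2^{-2rT}=2^{-rT}$.

There are at most $(2k\ell^2)^r$ lists of length $r$, and
$$\sum_{r\ge1}(2k\ell^2\,2^{-T})^r\le\sum_{r\ge1}4^{-r}<1.$$
Hence we can fix shifts for which every list of length $r$ has at most $rT/10$ collisions.

Arrange the nonempty $Z_j$ as a list, and let $\kappa_h$ count the collisions of entry $h$. Prefixes of lists are lists, so $\kappa_1+\dots+\kappa_h\le hT/10$ for every $h$. Since the lengths are non-increasing, summation by parts gives
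$$\sum_h\kappa_h|A_h|\le\frac T{10}\sum_h|A_h|.$$
For each $\alpha$, the shifted intervals without a collision are pairwise disjoint. The lemma follows. ∎

*Proof of Theorem 3b.* Take $T$ disjoint *towers*. Each is a series composition of $\ell+W$ copies of $\Gamma$, numbered from the bottom, with a single extra element between consecutive copies. Add $2k$ chains $Y_1,\dots,Y_{2k}$. Each consists of $\ell$ consecutive *segments* of $k$ elements, so there are $N=2k\ell$ segments in total.

For every segment and every tower we add one *link*. The link of the $z$-th segment of $Y_j$ to tower $\alpha$ uses line $j$ of copy $z+s_{j,\alpha}$. For each $x\in[k]$, it puts the element $e_x$ of that line below the $(k+1-x)$-th element of the segment. The resulting poset is generated by $O(k^3\log k)$ relations, so it has $O(k^3\log k)$ edges.

Every relation of a link is an edge. Indeed, any other path from $e_x$ into $Y_j$ enters $Y_j$ from a larger $e$-element of line $j$ in the same tower. By Lemma 3, that element belongs to a later copy, so it is linked to a later segment.

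Fix a linear extension $\sigma$. Call a link *good* if its line is good in its copy of $\Gamma$. A good link contains a rainbow of at least $k/4$ edges. We show that many such rainbows nest inside one another.

Sort the segments by their first elements, and cut this sequence into $N/B=\ell/50$ consecutive *batches* of $B$ segments. Call a segment *short* if it ends before every segment of a later batch begins. We use three counts.

- In each tower, the $0.9\ell$ copies numbered $W+1,\dots,\ell$ have all their lines linked. By Lemma 3, at least $0.9\ell\cdot(2k/3)\cdot T=0.3NT$ links are good.
- Within a batch, only the last segment of each chain can fail to be short. So at most $(2k/B)NT=0.02NT$ links belong to segments that are not short.
- Whenever several links join one batch to the same copy of a tower, discard all but one of them. The segments of $Y_j$ in a batch form an interval, so Lemma 4 shows that at most $0.1NT$ links are discarded.

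At least $0.18NT$ links are therefore good, belong to short segments, and are not discarded. Some tower has at least $0.18N=0.36k\ell$ of them. These links have distinct pairs $(\beta,v)$ of batch number and copy number. The sum $\beta+v$ takes at most $1.2\ell$ values, so at least $0.3k$ of the links share the same sum.

List these links by increasing $v$, and hence by decreasing $\beta$. Their tails lie in successively later copies of one tower. Their heads lie in short segments of successively earlier batches. Their rainbows therefore combine into one rainbow with at least $0.3k\cdot k/4>k^2/14$ edges.

Given a sufficiently large $m$, take the largest $k$ for which the construction has at most $m$ edges. Then $k=\Omega((m/\log m)^{1/3})$, and the theorem follows. ∎

## 6 Conclusions

The maximum queue number of two-dimensional posets of width $w$ is $w^2/4+O(w)$, and no bound of the form $O(\sqrt m)$ holds for posets with $m$ edges.

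Three quantitative gaps remain. The two bounds of Theorem 1 differ by $w-1$. For unrestricted posets, we have not determined the coefficient of $w^2$ asked for in [3]; it is now confined to $[1/2,1]$ instead of $[1/8,1]$. Finally, Theorem 3 places the correct exponent of $m$ between $2/3$ and $3/4$, and it would be interesting to know whether the construction of Section 5.2 is essentially optimal.
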